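# A short proof of Libedinsky's theorem on Soergel bimodules for extra-large Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an extra-large Coxeter group, Libedinsky showed that composing all braid morphisms, or all braid morphisms and dihedral projectors, gives a canonical idempotent of a Bott–Samelson bimodule. The images $E_w$ and $D_w$ contain the indecomposable bimodule $B_w$ and give positive bases of the Hecke algebra. We prove both cases at once, by showing that each composite is the orthogonal projection onto an explicit subring.

## 1. Setting and statement

Let $(W,S)$ be a Coxeter system with $S$ finite. We assume it is *extra-large*: $4\le m(s,t)\le\infty$ for $s\ne t$. As in [L1], $V$ is either a reflection faithful representation over an infinite field $k$ of characteristic $\neq 2$, or the geometric representation over $k=\mathbb R$. Let $R=\operatorname{Sym}(V^*)$, with $V^*$ in degree $2$, and write $M(1)_i=M_{i+1}$. Let $\mathcal H$ be the Hecke algebra over $\mathbb Z[v^{\pm1}]$, with $T_s^2=v^{-2}+(v^{-2}-1)T_s$.

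For a word $x=x_1\cdots x_n$ in $S$, put
$$\theta_x=R\otimes_{R^{x_1}}R\otimes_{R^{x_2}}\cdots\otimes_{R^{x_n}}R .$$
This is a commutative graded ring whose degree $0$ part is $k\cdot1$. We call its tensor factors *slots* and number them $0,\dots,n$. Let $p^{(i)}$ be the tensor with $p$ in slot $i$ and $1$ elsewhere. Then
$$p^{(i-1)}=p^{(i)}\qquad\text{for }p\in R^{x_i}.\tag{1}$$
Slots $0$ and $n$ make $\theta_x$ an $R$-bimodule. Soergel's category $\mathbf B$ consists of the finite direct sums of shifted summands of these bimodules.

### Quoted results

We use Matsumoto's theorem, that any two reduced words of an element are joined by braid moves. We also use three standard results of Soergel [S], all of which are used in [L1] as well.

* **(S1)** $\mathbf B$ is Krull–Schmidt. There is a ring isomorphism $\eta$ from its split Grothendieck ring to $\mathcal H$ with $\eta(R(1))=v$ and $\eta(\theta_s)=1+T_s$. For $M\in\mathbf B$, the coefficients of $\eta(M)$ in the basis $(T_u)$ lie in $\mathbb N[v^{\pm1}]$. ([S, 1.3, 1.10, 5.3, §6].)
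* **(S2)** For each $w\in W$ there is an indecomposable $B_w$ such that $B'_w=B_w(-\ell(w))$ is a summand of $\theta_x$ for every reduced word $x$ of $w$. The bimodule $B'_w$ is nonzero in degree $0$, and $T_w$ has coefficient $1$ in $\eta(B'_w)$. ([S, §6].)
* **(S3)** If $u\in\langle s,t\rangle$ with $s,t\in S$, then $B'_u$ is generated as a bimodule by one element of degree $0$. ([S, 4.2], which identifies it with a quotient of $R\otimes_kR$.)

These statements carry over to the geometric representation by the base change theorems of [L3, §2].

### Moves and paths

Let $x$ be a reduced word in two letters, representing $u$. Let $O_x\subseteq\theta_x$ be the subring generated by the first and last slots. By (S2) and (S3), $O_x$ is the unique summand of $\theta_x$ isomorphic to $B'_u$. By Lemma 1 below, there is only one degree $0$ bimodule projection $e_x$ of $\theta_x$ onto $O_x$. This is the *dihedral projector*, written $f^2_{sr}(n)$ in [L1].

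For any reduced word $y$ of $u$, let $f_{x,y}$ be the composite
$$\theta_x\xrightarrow{\ e_x\ }O_x\xrightarrow{\ \sim\ }O_y\subseteq\theta_y ,$$
where the isomorphism sends $1$ to $1$. Then $f_{x,x}=e_x$. For $y\ne x$ this is the *braid morphism*; see Remark 1 for its normalisation.

Now fix $w\in W$, of length $n$. A **window** of a reduced word $x$ of $w$ is an interval $J\subseteq[1,n]$ with $|J|\ge4$ on which $x$ uses only two letters $s,t$, its **colours**. These letters alternate, and $|J|\le m(s,t)$. A **block** is an interval that is maximal among all windows of all reduced words of $w$.

A **move** with window $J$ is a morphism $\mathrm{id}\otimes f\otimes\mathrm{id}:\theta_x\to\theta_y$, where $f$ is one of the maps above, applied in the positions $J$. There are two kinds:

* the projector $e_J$, for which $y=x$;
* if $|J|=m(s,t)$, the braid move, which exchanges $s$ and $t$ on $J$.

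Since $W$ is extra-large, every braid move between reduced words takes place on a window. A **path** $\gamma$ is a sequence of composable moves, and $F_\gamma$ is their composite.

**Theorem A** (Libedinsky [L1]). *Let $x$ be a reduced word of $w$.*

1. *All closed paths of braid moves at $x$ that visit every reduced word of $w$ have the same composite, and it is idempotent. Up to isomorphism, its image $E_w$ does not depend on $x$.*
2. *All closed paths at $x$ in which every block is the window of some move have the same composite, and it is idempotent. Let $D_w$ be its image, shifted by $\ell(w)$. Up to isomorphism, $D_w$ does not depend on $x$.*
3. *$B_w$ is a summand of $D_w$, which is a summand of $E_w(\ell(w))$.*
4. *The families $(\eta(D_w))_{w\in W}$ and $(\eta(E_w))_{w\in W}$ are bases of $\mathcal H$. Their coefficients in the basis $(T_u)$ lie in $\mathbb N[v^{\pm1}]$.*

Such paths exist by Matsumoto's theorem. In particular, part 2 applies to any closed path that makes every possible move.

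### Previous work, and what is new

The only earlier proof I know is that of [L1]. It derives a formula for the braid morphism from Demazure operators, sorts blocks into four types, and rewrites a minimal path into a normal form. For $D_w$ it also analyses the light leaves basis, and then leaves the repetition of the path argument to the reader. Later work on path morphisms [E, L4, J] quotes the result and studies symmetric groups. There, Jiménez [J] showed that independence of the path fails already in $S_4$.

The proof below never rewrites a path. We write down generators of a subring $A\subseteq\theta_x$ and check, one move at a time, that $F_\gamma$ is an $A$-linear projection onto $A$. A general lemma says that there is at most one such projection. The same lemma gives, by symmetry, the one local property of $e_x$ that we need, so no formula for the braid morphism and no light leaves are required.

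What is new is this argument, together with Theorem B in §4, which identifies $E_w$, $D_w$ and their idempotents explicitly.

Some ingredients are borrowed. Blocks are the "extra-large generalized cores" of [L1] with their end positions added. Lemma 2 is a two-sided form of an inclusion in [L1, §5], with a new proof. The ring structure and trace form on $\theta_x$ are standard; see [EW, §3]. The shape of the subrings is suggested by singular Soergel bimodules [W]. No result of [L1] is assumed.

## 2. Projections onto subrings

In this section $x=x_1\cdots x_n$ is any reduced word. For $s\in S$, choose $0\ne\alpha_s\in V^*$ with $s\alpha_s=-\alpha_s$. Then $R=R^s\oplus R^s\alpha_s$, and the coefficient of $\alpha_s$ in $p$ is $\partial_sp=(p-sp)/2\alpha_s$.

Put $\beta_i=\alpha_{x_i}^{(i)}$. The ring $\theta_{x_1\cdots x_i}$ is free over $\theta_{x_1\cdots x_{i-1}}$ with basis $1,\beta_i$, and $\beta_i^2$ lies in the smaller ring. So the square-free monomials in the $\beta_i$ form a basis of $\theta_x$ as a left $R$-module. Let $\operatorname{tr}:\theta_x\to R$ be the coefficient of $\beta_1\cdots\beta_n$.

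The symmetric form $(g,h)\mapsto\operatorname{tr}(gh)$ is nondegenerate. This follows by induction on $n$: if $g=g_0+g_1\beta_n$, then the coefficients of $\beta_n$ in $g$ and in $g\beta_n$ are $g_1$ and $g_0$.

**Lemma 1.** *Let $A\subseteq\theta_x$ be a subring containing slots $0$ and $n$. Any $A$-linear projection $e$ of degree $0$ from $\theta_x$ onto $A$ has kernel $A^\perp$. In particular, there is at most one.*

*Proof.* The left $R$-linear map $\operatorname{tr}\circ e$ has degree $-2n$, so it kills every basis monomial except $\beta_1\cdots\beta_n$. Hence $\operatorname{tr}\circ e=\lambda\operatorname{tr}$ for some $\lambda\in k$.

On slot $n$ we have $\operatorname{tr}(p^{(n)})=\partial_{x_1}\cdots\partial_{x_n}p$. Expand this operator as a combination of elements of $W$, with coefficients in the fraction field of $R$. Since $x$ is reduced, the element $x_1\cdots x_n$ arises exactly once, with nonzero coefficient. Since $V$ is faithful, Dedekind's independence lemma shows that the operator is nonzero. As $e$ fixes slot $n$, we get $\lambda=1$.

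Therefore
$$\operatorname{tr}\big(e(g)h\big)=\operatorname{tr}\big(e(e(g)h)\big)=\operatorname{tr}\big(e(g)e(h)\big),$$
which is symmetric in $g$ and $h$. So $e$ is self-adjoint, and $\ker e=(\operatorname{im}e)^\perp$. ∎

Bimodule endomorphisms of $\theta_x$ are $O_x$-linear, so this proves the uniqueness of $e_x$ claimed in §1.

**Lemma 2.** *Suppose $x$ uses only two letters, and let $N$ be the subring generated by slots $1,\dots,n-1$. Then*
$$e_x(N)\subseteq (R^{x_1})^{(0)}\,(R^{x_n})^{(n)} .$$

Here and below, a product of subrings means the subring they generate.

*Proof.* Let $\sigma$ act by $x_1$ on slot $0$, and let $\tau$ act by $x_n$ on slot $n$, each fixing the other slots. These are graded ring automorphisms of $\theta_x$ that preserve $O_x$. By the uniqueness in Lemma 1, both commute with $e_x$. They fix each $g\in N$, so they fix $e_x(g)$. Now write $e_x(g)=\sum_i p_i^{(0)}q_i^{(n)}$ and apply $\frac14(1+\sigma)(1+\tau)$. ∎

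## 3. Blocks

From now on, *word* means reduced word of $w$. Two intervals *overlap* if they share at least two positions.

**Lemma 3.**

* (a) *Distinct blocks do not overlap. Each window lies in a unique block $C$, and all windows in $C$ have the same pair of colours $I_C$.*
* (b) *The window of a braid move is a block.*
* (c) *Suppose distinct blocks $C,C'$ share a position $j$. Then they have exactly one common colour $c_j$. If a chain of braid moves, none of them on $C'$, leads from a word with window $C$ to a word $y$ with window $C'$, then $y_j=c_j$.*

*Proof.* We first prove the following claim: *if a window $J$ of $x$ overlaps a window $J'$ of $x'$, then they have the same colours, and $J\cup J'$ is a window with these colours in some word.* We use induction on the length of a chain of braid moves from $x$ to $x'$.

Suppose that the window $K$ of some move in the chain overlaps $J$ or $J'$, say $J$. By induction, applied to the part of the chain before this move, $J\cup K$ is a window with the colours of both $J$ and $K$. No window with these colours is longer than $K$, so $J\subseteq K$. Then $K$ overlaps $J'$. The part of the chain after the move gives, in the same way, $J'\subseteq K$ with the same colours. The claim follows.

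Otherwise, write $J\cup J'=[a,b]$. Every move in the chain lies in $[1,a]$ or in $[b,n]$, so $x$ and $x'$ agree on $[a+1,b-1]$. There are two cases.

* One of $J,J'$ contains the other. The smaller has at least four positions, so two consecutive ones lie in $[a+1,b-1]$. Hence the colours agree.
* Neither contains the other, say $b\notin J$ and $a\notin J'$. Apply to $x$ only the moves lying in $[b,n]$. The resulting word agrees with $x$ on $J$ and with $x'$ on $J'$. As these intervals overlap, the word uses only two letters on $J\cup J'$.

This proves the claim, and (a) follows. Part (b) holds because a window with colours $s,t$ has at most $m(s,t)$ positions.

For (c), note that by (a) a position shared by two blocks is the last of one and the first of the other, and lies in no third block. Along a chain as in (c), the letter at $j$ starts in $I_C$ and is changed only by moves on $C$. So $y_j\in I_C\cap I_{C'}$. Such a chain exists: take any chain from a word with window $C$ to a word with window $C'$, and stop as soon as $C'$ is a window.

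It remains to show that $I_C\ne I_{C'}$. The neighbour $i$ of $j$ in $C$ lies in no other block, so by (b) the letter at $i$ belongs to $I_C$ in every word. If $I_C=I_{C'}$, then $\{i\}\cup C'$ would be a window of $y$, contrary to the maximality of $C'$. ∎

## 4. The subrings

The **inner slots** of an interval $J=[a,b]$ are $a,\dots,b-1$. They are the slots lying between two letters of $J$. By Lemma 3(a), distinct blocks have no inner slot in common. By construction, a move $F$ with window $J$ satisfies
$$F=Fe_J,\qquad F(1)=1,\qquad F(p^{(i)}h)=p^{(i)}F(h)\quad\text{if slot $i$ is not inner to }J.\tag{2}$$

Let $\Sigma$ be a set of blocks. A slot is **free** if it is not inner to any block of $\Sigma$. A **joint** is a position $j$ that is last in a block $C\in\Sigma$ and first in a block $C'\in\Sigma$. For a word $x$, a joint $j$ and $p\in R^{c_j}$, define an element of $\theta_x$ by
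$$p^{[j]}=\begin{cases}p^{(j)}&\text{if }x_j\in I_C,\\ p^{(j-1)}&\text{if }x_j\in I_{C'}.\end{cases}\tag{3}$$
At least one case applies, because only moves on $C$ or $C'$ change the letter at $j$. If both apply, then $x_j=c_j$ and the two values agree by (1).

**Definition.** $A_x(\Sigma)$ is the subring of $\theta_x$ generated by

* the $p^{(i)}$, for $i$ a free slot and $p\in R$;
* the $p^{[j]}$, for $j$ a joint and $p\in R^{c_j}$.

Slots $0$ and $n$ are free, so $A_x(\Sigma)$ is a graded sub-bimodule. The list of generators does not depend on $x$. We write $g_x$ for the value in $\theta_x$ of a generator $g$.

*Example.* Let $m(r,s)=m(s,t)=4$, and let $w$ have the words $srsrtst$, $rsrstst$ and $rsrtsts$. The blocks are $[1,4]$ and $[4,7]$, and $c_4=s$. If $\Sigma$ contains both blocks, the subring is generated by slots $0$ and $7$ and one copy of $R^s$. This copy sits in slot $4$ for the first word, in slot $3$ for the third, and in either for the second.

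**Lemma 4.** *Let $F:\theta_x\to\theta_y$ be a move whose window $J$ lies in a block of $\Sigma$. Then $F(g_xh)=g_yF(h)$ for every generator $g$ and every $h\in\theta_x$. Moreover, $F$ restricts to an isomorphism of rings and of bimodules $A_x(\Sigma)\to A_y(\Sigma)$ with $g_x\mapsto g_y$.*

*Proof.* By (2), it suffices for the first statement to place $g_x$ and $g_y$ in one slot that is not inner to $J$. This is clear if $g$ comes from a free slot. Let $g=p^{[j]}$, with $C,C'$ as in (3).

* If $j\notin J$, then $x_j=y_j$, and neither slot $j-1$ nor slot $j$ is inner to $J$.
* If $j\in J\subseteq C$, then $x_j,y_j\in I_C$, and slot $j$ works.
* If $j\in J\subseteq C'$, then $x_j,y_j\in I_{C'}$, and slot $j-1$ works.

Since $F(1)=1$, the map $F$ sends each monomial in the $g_x$ to the same monomial in the $g_y$. The reverse move gives the inverse. ∎

For a path $\gamma$, let $\Sigma(\gamma)$ be the set of blocks that occur as windows of its moves.

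**Lemma 5.** *If $\gamma$ is any path ending at $y$, then $\operatorname{im}F_\gamma\subseteq A_y(\Sigma(\gamma))$.*

*Proof.* This holds for the empty path, as $A_y(\varnothing)=\theta_y$. Assume it for $\gamma$, and put $\Sigma=\Sigma(\gamma)$. Append a move $F$ whose window $J=[a,b]$ lies in the block $C$. If $C\in\Sigma$, Lemma 4 applies. So assume $C\notin\Sigma$.

The inner slots of $J$ are then free. Let $N$ be the subring they generate, and let $A'$ be generated by the remaining generators of $A_y(\Sigma)$. These remaining generators sit in slots that are not inner to $J$, so $e_J$ is $A'$-linear. By Lemma 2,
$$e_J\big(A_y(\Sigma)\big)=e_J(A'N)\subseteq A'\,(R^{y_a})^{(a-1)}\,(R^{y_b})^{(b)} .\tag{4}$$

Suppose $J\ne C$. Then $F=e_J$ by Lemma 3(b), and $\Sigma$ does not change. By (1), the last two factors in (4) lie in $N$, so we are done.

Suppose $J=C$, and put $\Sigma^+=\Sigma\cup\{C\}$. We claim that all three factors in (4) lie in $A_y(\Sigma^+)$. This is clear for $A'$. It is also clear for the second factor if slot $a-1$ is free for $\Sigma^+$. If it is not, then $a$ is a joint between $C$ and a block $C^-\in\Sigma$. The path $\gamma$ passes through a word with window $C^-$ and contains no braid move on $C$. Lemma 3(c) gives $y_a=c_a$, so the second factor consists of the generators $p^{[a]}$. The third factor is symmetric.

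Finally $F=Fe_J$, and Lemma 4 for $\Sigma^+$ completes the step. ∎

Call $\gamma$ **saturated** if the window of each of its moves lies in a block of $\Sigma(\gamma)$.

**Theorem B.** *Let $\gamma$ be a saturated closed path at $x$, and let $A=A_x(\Sigma(\gamma))$. Then $\theta_x=A\oplus A^\perp$, and $F_\gamma$ is the orthogonal projection onto $A$. In particular, $F_\gamma$ depends only on $x$ and $\Sigma(\gamma)$.*

*Proof.* By Lemma 4, $F_\gamma$ is $A$-linear and is the identity on $A$. By Lemma 5, its image lies in $A$. Apply Lemma 1. ∎

## 5. Proof of Theorem A

**Parts 1 and 2.** Let $\Sigma_D$ be the set of all blocks, and let $\Sigma_E$ be the set of blocks on which some word admits a braid move. A path as in part 2 is saturated, with $\Sigma(\gamma)=\Sigma_D$.

A path as in part 1 is saturated by Lemma 3(b), and it has $\Sigma(\gamma)=\Sigma_E$. Indeed, if $C\in\Sigma_E$, then two of the words differ in the second position of $C$. Only a braid move on $C$ changes that letter, so a path visiting both words contains such a move.

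By Theorem B, the composites are the orthogonal projections onto
$$E_w=A_x(\Sigma_E)\qquad\text{and}\qquad D_w(-n)=A_x(\Sigma_D).$$
Lemma 4, applied along a chain of braid moves, shows that neither depends on $x$ up to isomorphism.

**Part 3.** A path as in part 2, followed by one as in part 1, is again a path as in part 2. Hence $A_x(\Sigma_D)\subseteq A_x(\Sigma_E)$. The former is a summand of $\theta_x$, so it is a summand of the latter.

Since $1\in A_x(\Sigma_D)$, its complement in $\theta_x$ vanishes in degree $0$. By (S2), this complement has no summand isomorphic to $B'_w$. By Krull–Schmidt, $B'_w$ is a summand of $A_x(\Sigma_D)$.

**Part 4.** Let $M$ be $E_w$ or $D_w(-n)$. By part 3 and (S1), the coefficients of $\eta(M)$ lie between those of $\eta(B'_w)$ and those of
$$\eta(\theta_x)=(1+T_{x_1})\cdots(1+T_{x_n})\in T_w+\sum_{u<w}\mathbb N[v^{\pm1}]\,T_u .$$
By (S2), it follows that $\eta(M)\in T_w+\sum_{u<w}\mathbb N[v^{\pm1}]\,T_u$. Both families are therefore positive, and triangular with invertible diagonal entries. So they are bases. ∎

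## 6. Two complements

These remarks complete the comparison with [L1].

**Remark 1 (normalisation).** Our braid morphisms send $1$ to $1$, as in [J]. The degree $0$ morphisms between the two sides of a braid relation form a line [L2, Prop. 4.3]. So the morphism $f_{sr}$ of [L1] is $\lambda_{sr}$ times ours, for some $\lambda_{sr}\in k$.

Let $x$ be the alternating word $srs\cdots$ of length $m(s,r)$. The normalisation in [L1] makes $f_{rs}f_{sr}=\lambda_{rs}\lambda_{sr}e_x$ fix the nonzero class of the top monomial in $\theta_x/R_{>0}\theta_x$. Since $e_x$ is idempotent, $\lambda_{rs}\lambda_{sr}=1$. On a closed path, the braid moves on a given block alternate in direction and are even in number, because they alone change its second letter. So the scalars cancel, and our idempotents are exactly those of [L1].

**Remark 2 (the converse of Theorem B).** For closed paths of braid moves, [L1, §4] also states that $F_\gamma$ determines $\Sigma(\gamma)$. This holds for all saturated closed paths at $x$.

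First, $e_J\neq\mathrm{id}$ for every window $J$. Indeed, for a two-letter reduced word $y$ of length $l\ge4$, the degree $2$ part of $\theta_y$ has dimension $\dim V+l$. By (1), that of $O_y$ has dimension at most $\dim V+2$. By (2), $e_J$ is then not the identity on the ring $N$ generated by the inner slots of $J$. It preserves $N$ by Lemma 2 and (1), so it kills a nonzero element of $N$.

Now let $\gamma,\gamma'$ be saturated closed paths at $x$, put $\Sigma=\Sigma(\gamma)$, and suppose $\Sigma(\gamma')\not\subseteq\Sigma$. Take the first move of $\gamma'$ whose window $J$ lies in no block of $\Sigma$, and let $z$ be its source. By Lemma 4, the earlier moves map $A_x(\Sigma)$ isomorphically onto $A_z(\Sigma)$, which contains $N$. Thus $F_{\gamma'}$ kills a nonzero element of $A_x(\Sigma)$, whereas $F_\gamma$ fixes it. Hence $F_\gamma\ne F_{\gamma'}$.
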